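\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\B}{\mathcal B}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Sharp characterisations of the Eremenko--Lyubich class]{Sharp weighted characterisations of the Eremenko--Lyubich class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sixsmith showed that the lower limit of $|zf'(z)/f(z)|$ as $f(z)\to\infty$ is $\infty$ for functions in the Eremenko--Lyubich class and $0$ for all other transcendental entire functions. Rempe-Gillen and Sixsmith showed that the weight $|z|$ may be replaced by any higher power. We determine exactly which radial weights have this property; they include $\exp(|z|^N)$ for every $N>0$. We also find the sharp rate at which the derivative must become small near a single singular value. Both results follow from a Denjoy--Carleman--Ahlfors theorem for the derivative, which holds for indirect as well as direct singularities and needs no growth assumption.
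\end{abstract}

\maketitle

\section{Introduction}

For a transcendental meromorphic function $f$ in $\C$, let $S(f)$ be the closure in $\C$ of the set of its finite critical and asymptotic values. The Eremenko--Lyubich class $\B$ consists of the transcendental entire functions for which $S(f)$ is bounded. A \emph{weight} is any function $\omega\colon[0,\infty)\to(0,\infty)$. For transcendental entire $f$ put
\[
\eta_\omega(f)=\lim_{R\to\infty}\ \inf_{|f(z)|>R}\ \omega(|z|)\left|\frac{f'(z)}{f(z)}\right| .
\]
We write $\eta(f)$ when the factor $\omega(|z|)$ is $|z|$.

\subsection*{Previous results}
Eremenko and Lyubich \cite[Lemma 1]{EL} proved that
\begin{equation}\label{EL}
f\in\B\ \Longrightarrow\ \eta(f)=\infty .
\end{equation}
The optimal constant in their underlying inequality was found by Rempe \cite{R}. Sixsmith \cite[Theorem 1.1]{S} proved the converse in a strong form: if $f\notin\B$, then $\eta(f)=0$.

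The strongest extension of Sixsmith's theorem that we know is due to Rempe-Gillen and Sixsmith \cite[Theorem 1.5]{RS}. If $f$ is transcendental meromorphic and $U$ is an open set meeting $S(f)$, then
\begin{equation}\label{RS}
\inf_{f(z)\in U}(1+|z|^\tau)|f'(z)|=0\qquad\text{for every }\tau>0 .
\end{equation}
Hence $\eta_\omega(f)=0$ for $f\notin\B$ if $\omega$ grows at most polynomially. They also prove the analogue of \eqref{RS} for conformal metrics that are complete at infinity \cite[Theorem 1.4]{RS}.

More is known for \emph{direct} singularities of $f^{-1}$. If there are $p\ge2$ of these over finite non-zero values, Langley \cite[proof of Theorem 1.3]{L} finds points with $|f'/f|\le\exp(-r^{p/2-o(1)})$ on the circles $|z|=r$, for $r$ outside a set of finite logarithmic measure. He has a similar result for $p=1$ under an extra hypothesis. The argument uses the subharmonicity of $\log(1/|f-a|)$ near a direct singularity over $a$. This fails for indirect singularities, so it does not improve \eqref{RS} in general.

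\subsection*{New results}
Our main theorem finds all weights for which Sixsmith's dichotomy holds.

\begin{theorem}\label{T1}
Let $\omega$ be a weight.
\begin{enumerate}
\item[(a)] If
\begin{equation}\label{upper}
\liminf_{r\to\infty}\frac{\log^+\log^+\omega(r)}{\log r}<\infty ,
\end{equation}
then $\eta_\omega(f)=0$ for every transcendental entire $f\notin\B$. If \eqref{upper} fails, there is a transcendental entire $f\notin\B$ with $\eta_\omega(f)=\infty$.
\item[(b)] If
\begin{equation}\label{lower}
\liminf_{r\to\infty}\frac{\omega(r)}{r}>0 ,
\end{equation}
then $\eta_\omega(f)=\infty$ for every $f\in\B$. If \eqref{lower} fails, there is $f\in\B$ with $\eta_\omega(f)=0$.
\end{enumerate}
Thus the dichotomy ``$\eta_\omega=\infty$ on $\B$ and $\eta_\omega=0$ off $\B$'' holds if and only if both \eqref{upper} and \eqref{lower} hold.
\end{theorem}

The first assertion of (b) is immediate from \eqref{EL}, since $|z|$ is large when $|f(z)|$ is. The other three assertions are what we prove here.

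Next we give the optimal form of \eqref{RS}. Its threshold is different.

\begin{theorem}\label{T2}
Let $\omega$ be a continuous weight. If
\begin{equation}\label{half}
\liminf_{r\to\infty}\frac{\log^+\omega(r)}{\sqrt r}=0 ,
\end{equation}
then $\inf_{f(z)\in U}\omega(|z|)|f'(z)|=0$ for every transcendental meromorphic $f$ and every open set $U\subset\C$ meeting $S(f)$. If \eqref{half} fails, the infimum is positive for some transcendental entire $f$ and some such $U$.
\end{theorem}

Both theorems rest on a local result. Let $f$ be transcendental meromorphic. By a \emph{disc} we mean the image of the unit disc $\D$ under a M\"obius transformation. Let $D$ be a disc and $V$ a component of $f^{-1}(D)$. Let $A(V)$ be the set of $a\in D$ such that $f\to a$ along some curve in $V$ tending to $\infty$.

We call $V$ a \emph{tract} if $A(V)\neq\emptyset$. Thus tracts are neighbourhoods of transcendental singularities of $f^{-1}$, of any type. A tract $V$ is \emph{tame} if $f|_V$ has only finitely many critical values; multiple poles count as critical points. With $f^\#=|f'|/(1+|f|^2)$, put
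\[
m(r,V)=\frac1{2\pi}\int_{\{\theta\in[0,2\pi):\ re^{i\theta}\in V\}}\log^+\frac1{f^\#(re^{i\theta})}\,d\theta .
\]

\begin{theorem}\label{T3}
Let $V_1,\dots,V_p$, $p\ge1$, be pairwise disjoint tame tracts of a transcendental meromorphic function $f$. There is $c>0$ such that, for all sufficiently large $r$,
\[
\Big(\prod_{j=1}^p m(r,V_j)\Big)^{1/p}\ge c\,r^{p/2}.
\]
In particular, every sufficiently large circle $|z|=r$ contains a point of $\bigcup_jV_j$ at which $f^\#(z)\le\exp(-cr^{p/2})$.

The estimate is sharp: for each $p$ there is an entire function with $p$ pairwise disjoint tame tracts satisfying $m(r,V_j)=O(r^{p/2})$.
\end{theorem}

\begin{corollary}\label{C4}
If a tame tract $V$ is a neighbourhood of a transcendental singularity that is not logarithmic, then $m(r,V)/r^N\to\infty$ for every $N$.
\end{corollary}

As a by-product we get a short proof of the theorem of Bergweiler and Eremenko \cite{BE} on indirect singularities; see the end of Section~\ref{S4}.

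The main idea is a substitute for $\log(1/|f-a|)$. Normalise $f$ to a map $F$ from a tract to $\D$, and let $G$ be the Green function of the tract. A multiple of $(\partial G/\partial z)\,F/F'$ is holomorphic in the tract, has modulus at most $1$ on the boundary, and has modulus greater than $1$ somewhere inside. It must therefore grow quickly. The factor $\partial G/\partial z$ is a Cauchy transform of a finite measure and is small in the mean, so the growth comes from $1/F'$.

Throughout, closures and boundaries of sets in the $z$-plane are taken in $\C$.

\section{Two standard lemmas}

\begin{lemma}\label{cover}
Let $V$ be a tame tract over $D$.
\begin{enumerate}
\item[(a)] If $A(V)$ has at least $p$ points, then $V$ contains $p$ pairwise disjoint tame tracts.
\item[(b)] Let $a$ be an isolated point of $A(V)$, and let $f\to a$ along a curve $\gamma\subset V$ tending to $\infty$. For a small disc $D'\ni a$, let $W$ be the component of $f^{-1}(D')$ containing a tail of $\gamma$. Then $W$ is simply connected and $f\colon W\to D'\setminus\{a\}$ is a universal covering. That is, the singularity is logarithmic.
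\end{enumerate}
\end{lemma}

\begin{proof}
(a) Take disjoint discs in $D$ around the $p$ points, and the components of their preimages that contain tails of the corresponding curves.

(b) Let $D'\subset D$ be so small that $D'\setminus\{a\}$ contains no point of $A(V)$ and no critical value of $f|_V$. Put $W^*=W\setminus f^{-1}(a)$. Then $f\colon W^*\to D'\setminus\{a\}$ is a local homeomorphism with the path lifting property, hence a covering.

If its degree is finite, there is a conformal map $\phi\colon\D\setminus\{0\}\to W^*$ such that $f(\phi(\zeta))\to a$ exactly when $\zeta\to0$. This map extends univalently to $0$, with values in the sphere, and the existence of $\gamma$ forces $\phi(0)=\infty$. Then $f(z)\to a$ as $z\to\infty$, which is impossible for transcendental $f$. So the covering is universal and $W^*$ is simply connected. In particular $W^*$ has no punctures, and $W=W^*$.
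\end{proof}

For a subharmonic function $v$, let $B(r,v)$ and $I(r,v)$ be its maximum and its mean on $|z|=r$. The next lemma is the classical subharmonic form of the Denjoy--Carleman--Ahlfors theorem.

\begin{lemma}\label{DCA}
Let $v_1,\dots,v_p$ be continuous, non-negative, non-constant subharmonic functions in $\C$, with the sets $\{v_j>0\}$ pairwise disjoint. If $p=1$, assume that $v_1$ has a zero on every large circle $|z|=r$. Then $I(r,v_j)\to\infty$ for each $j$, and for some $c>0$ and all large $r$,
\[
\Big(\prod_{j=1}^pI(r,v_j)\Big)^{1/p}\ge c\,r^{p/2}.
\]
\end{lemma}

\begin{proof}
By Liouville's theorem $B(r,v_j)\to\infty$, and the Poisson integral gives $B(r,v_j)\le3I(2r,v_j)$. Hence $I(r,v_j)\to\infty$. Moreover, for $t\ge r_0$, say, each $v_j$ has both positive values and zeros on $|z|=t$.

Let $\theta_j(t)$ be the angular measure of $\{v_j>0\}$ on this circle. The Carleman--Tsuji estimate \cite[pp.~112--117]{T} (see also \cite[\S3]{E}) states that, in this situation,
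\[
\log B(r,v_j)\ge\pi\int_{r_0}^{r/2}\frac{dt}{t\,\theta_j(t)}-O(1).
\]
Since $\sum_j\theta_j\le2\pi$, the Cauchy--Schwarz inequality gives $\sum_j1/\theta_j\ge p^2/(2\pi)$. Thus $\sum_j\log B(r,v_j)\ge\frac12p^2\log r-O(1)$, and the result follows.
\end{proof}

\section{A subharmonic function in every tame tract}

\begin{proposition}\label{key}
Let $V$ be a tame tract of a transcendental meromorphic function $f$. There is a continuous, non-negative, non-constant subharmonic function $v$ in $\C$ that vanishes outside $V$ and satisfies
\[
I(r,v)\le m(r,V)+O(1)\qquad(r\to\infty).
\]
\end{proposition}

\begin{proof}
\emph{Step 1: normalisation.}
Let $V$ lie over $D$. Choose $a\in A(V)$ and a corresponding curve $\gamma$. Choose a disc $D'\ni a$ whose closure lies in $D$ and contains no critical value of $f|_V$ other than possibly $a$. Let $W$ be the component of $f^{-1}(D')$ containing a tail of $\gamma$. Then $\overline W\subset V$.

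We claim that if $f$ omits $a$ in $W$, then $f$ is not injective in $W$. Suppose otherwise, and let $\psi\colon f(W)\to W$ be the inverse. If $w$ tends to a point $w_0\in D'\setminus f(W)$, then $\psi(w)\to\infty$, because a finite limit point would lie in $\overline W\cap f^{-1}(D')=W$ and be mapped to $w_0$. Fix $z_*\in\C\setminus W$. The function $1/(\psi-z_*)$, extended by $0$ to $D'\setminus f(W)$, is then continuous in $D'$ and holomorphic off its zero set. By Rad\'o's theorem it is holomorphic in $D'$. It is non-constant and vanishes at $a$, so its image contains a neighbourhood of $0$. Thus $W$ contains all large $z$, which is impossible since $f$ is transcendental and $f(W)\subset D'$. This proves the claim.

We can therefore choose $z_0\in W$ such that one of the following holds:
\begin{enumerate}
\item[(A)] $f(z_0)=a$;
\item[(B)] $f$ omits $a$ in $W$, and $f(z_1)=f(z_0)$ for some $z_1\in W\setminus\{z_0\}$.
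\end{enumerate}
Let $M$ be a M\"obius map from $D'$ onto $\D$ with $M(f(z_0))=0$, and put $F=M\circ f$. Then $|F|<1$ in $W$ and $|F|=1$ on $\partial W$. In case (A), every zero of $F'$ in $\overline W$ is a zero of $F$. In case (B), $F'$ has no zeros in $\overline W$. In both cases $F/F'$ is holomorphic near $\overline W$. Let $k$ be the order of the zero of $F$ at $z_0$.

\smallskip
\emph{Step 2: construction of $v$.}
The function $k^{-1}\log(1/|F|)$ is positive and superharmonic in $W$, and equals $-\log|z-z_0|+O(1)$ near $z_0$. Hence $W$ has a Green function $G$ with pole $z_0$, and
\begin{equation}\label{green}
0<kG\le\log\frac1{|F|}\qquad\text{in }W.
\end{equation}
Like every Green function, $G$ is bounded outside each neighbourhood of its pole. Put
\[
h=2\frac{\partial G}{\partial z}=G_x-iG_y,\qquad g=-k\,h\,\frac F{F'} .
\]
The function $h$ is holomorphic in $W\setminus\{z_0\}$. Near $z_0$ we have $h(z)=-1/(z-z_0)+O(1)$ and $F(z)/F'(z)\sim(z-z_0)/k$. So $g$ is holomorphic in $W$, and $g(z_0)=1$.

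Near a point of $\partial W$, a branch of $t=-\log F$ is a conformal coordinate in which $W$ is given by $\re t>0$. There \eqref{green} reads $0<kG\le\re t$. By reflection, $G$ extends harmonically across $\re t=0$, and on this line the gradient of $kG$ with respect to $t$ has length at most $1$. In the coordinate $z$ this says $k|h|\le|F'/F|$. Hence $g$ extends continuously to $\overline W$, and
\begin{equation}\label{bdry}
|g|\le1\qquad\text{on }\partial W.
\end{equation}

Suppose that $|g|\le1$ throughout $W$. As $g(z_0)=1$, the maximum principle gives $g\equiv1$, that is, $kh+F'/F=0$. So $kG+\log|F|$ is constant on $W\setminus F^{-1}(0)$, and $G\to\infty$ wherever $F\to0$. In case (A), $G$ is then unbounded on every tail of $\gamma$. In case (B), it is unbounded near $z_1$. Both are impossible. Therefore $|g|>1$ somewhere in $W$.

Define $v=\log^+|g|$ in $W$ and $v=0$ elsewhere. By \eqref{bdry}, $v$ is continuous and subharmonic in $\C$. It vanishes at $z_0$ and is positive somewhere, so it is non-constant.

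\smallskip
\emph{Step 3: $h$ is small in the mean.}
Extend $G$ by $0$ outside $W$, and put $u(z)=G(z)+\log|z-z_0|$. Then $u$ is subharmonic in $\C$ and harmonic off $\partial W$, and $u(z)\le\log|z|+O(1)$ as $z\to\infty$. By Jensen's formula, its Riesz measure $\mu$, which is supported on $\partial W$, has mass at most $1$. The Hadamard representation of subharmonic functions of order less than one \cite[\S4.2]{HK} gives
\[
u(z)=u(z_0)+\int\log\left|\frac{z-\zeta}{z_0-\zeta}\right|d\mu(\zeta).
\]
Differentiating, we obtain
\begin{equation}\label{cauchy}
h(z)=\int\frac{d\mu(\zeta)}{z-\zeta}-\frac1{z-z_0},\qquad z\in W\setminus\{z_0\}.
\end{equation}

We now follow the usual proof of Kolmogorov's inequality for conjugate functions. Fix $r>2|z_0|$, let $\Theta_r=\{\theta\in[0,2\pi):re^{i\theta}\in W\}$, and put
\[
C_1(z)=\int_{|\zeta|\ge r}\frac{d\mu(\zeta)}{1-z/\zeta},\qquad
C_2(z)=\int_{|\zeta|<r}\frac{d\mu(\zeta)}{1-\zeta/z}.
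\]
In $|z|<r$ the function $C_1$ is holomorphic, with $0\le C_1(0)\le1$, and it either vanishes identically or has positive real part. Hence $|C_1|^{1/2}\le\sqrt2\,\re C_1^{1/2}$, and the mean of $|C_1|^{1/2}$ on each circle $|z|=\rho<r$ is at most $\sqrt2$. The same argument, centred at $\infty$, applies to $C_2$ on the circles $|z|=\rho>r$. Both functions are continuous at $re^{i\theta}$ for $\theta\in\Theta_r$, so Fatou's lemma gives
\[
\frac1{2\pi}\int_{\Theta_r}|C_j(re^{i\theta})|^{1/2}\,d\theta\le\sqrt2,\qquad j=1,2.
\]
Since
\[
\frac z{z-\zeta}=1-\frac1{1-z/\zeta}=\frac1{1-\zeta/z},
\]
equation \eqref{cauchy} yields $|zh(z)|\le|C_1(z)|+|C_2(z)|+3$ for $z\in W$ with $|z|=r$. Using $\log^+x\le\sqrt x$, we conclude that
\begin{equation}\label{hsmall}
\frac1{2\pi}\int_{\Theta_r}\log^+|h(re^{i\theta})|\,d\theta\le\frac{2\sqrt2+\sqrt3}{\sqrt r}.
\end{equation}

Finally, $M$ is bi-Lipschitz in the spherical metric, so $|F'|\ge F^\#\ge c_0f^\#$ for some $c_0>0$. As $|F|<1$ in $W$, it follows that
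\[
v\le\log^+|h|+\log^+(1/f^\#)+O(1)\qquad\text{in }W.
\]
Integrate over $\Theta_r$ and use \eqref{hsmall} and $W\subset V$.
\end{proof}

\section{Proofs of the positive statements}\label{S4}

\begin{proof}[Proof of the estimate in Theorem~\ref{T3}]
Let $p\ge2$, and let $v_j$ be given by Proposition~\ref{key} for $V_j$. Since $I(r,v_j)\to\infty$, we have $m(r,V_j)\ge\frac12I(r,v_j)$ for large $r$. Now apply Lemma~\ref{DCA}.

Let $p=1$. If $A(V_1)$ has at least two points, then $V_1$ contains two disjoint tame tracts by Lemma~\ref{cover}(a), and the case $p=2$ gives $m(r,V_1)\ge cr$.

Otherwise, by Lemma~\ref{cover}(b), $V_1$ contains a simply connected tame tract $W$. As $W\ne\C$, it contains no large circle $|z|=r$. So Lemma~\ref{DCA} applies to the function given by Proposition~\ref{key} for $W$, and $m(r,V_1)\ge m(r,W)\ge c\sqrt r$ for large $r$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C4}]
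By Lemma~\ref{cover}(b), $A(V)$ is infinite. By Lemma~\ref{cover}(a) and Theorem~\ref{T3}, for every $p$ there is $c_p>0$ with $m(r,V)\ge c_pr^{p/2}$ for large $r$.
\end{proof}

\begin{proof}[Proof of the first assertion of Theorem~\ref{T1}(a)]
By \eqref{upper}, there are $N\ge1$ and $r_n\to\infty$ with $\omega(r_n)\le\exp(r_n^N)$. Let $f\notin\B$. If its critical values are unbounded, then clearly $\eta_\omega(f)=0$.

Otherwise its finite asymptotic values are unbounded. Let $R\ge1$ exceed the moduli of all critical values. Choose $p>2N$ pairwise disjoint bounded discs in $\{|w|>R\}$, each containing an asymptotic value. Over these discs lie $p$ pairwise disjoint tame tracts, on which $|f'|\le Cf^\#$ for some constant $C$. By Theorem~\ref{T3}, for large $n$ there is $z_n$ with $|z_n|=r_n$, $|f(z_n)|>R$ and
\[
\omega(r_n)\left|\frac{f'(z_n)}{f(z_n)}\right|\le C\exp\big(r_n^N-cr_n^{p/2}\big).
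\]
The right-hand side tends to $0$. As $R$ can be arbitrarily large, $\eta_\omega(f)=0$.
\end{proof}

\begin{proof}[Proof of the first assertion of Theorem~\ref{T2}]
We may assume that $U$ contains no critical value. Then it contains an asymptotic value, so there is a tame tract over a bounded disc in $U$. By Theorem~\ref{T3} with $p=1$, every large circle $|z|=r$ contains a point with $f(z)\in U$ and $|f'(z)|\le Ce^{-c\sqrt r}$. By \eqref{half}, $\liminf_{r\to\infty}\omega(r)e^{-c\sqrt r}=0$.
\end{proof}

\subsection*{Remark}
In the proof of Corollary~\ref{C4}, the $p$ discs can be chosen with closures avoiding $0$ and $\infty$. For the corresponding tracts, in Nevanlinna's notation,
\[
m(r,V_j)\le m(r,f/f')+O(1)\le T(r,f'/f)+O(1).
\]
So $f'/f$, and hence $f$, has infinite lower order. Thus, if $f$ or $f'/f$ has finite lower order, no neighbourhood of an indirect singularity is tame. This recovers the theorem of Bergweiler and Eremenko \cite{BE}, its extension to finite lower order by Hinchliffe \cite{H}, and the case $k=1$ of \cite[Theorem 1.4]{L}.

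\section{Sharpness}

\subsection{Weights that violate \eqref{upper}}
Suppose that \eqref{upper} fails. For each $n\ge1$ there is $t_n\ge1$ such that $\log\omega(r)\ge r^n$ for $r\ge t_n$. Choose $c_1,x_1,c_2,x_2,\dots$ in this order, with $x_n\ge n$, so that
\begin{gather*}
0<c_n\le2^{-n-2}t_n^{-n},\qquad c_n(x_j+1)^n\le2^{-n}\quad(j<n),\\
(-1)^n\sum_{j=1}^n(-1)^jc_jx^j\ge\sqrt x+1\qquad(x\ge x_n).
\end{gather*}
Let $r\ge t_1$, so that $\log\omega(r)\ge r\ge1$. Considering $r\le t_n$ and $r>t_n$ separately, we get $c_nr^n\le2^{-n-2}\log\omega(r)$. Hence $q(z)=\sum_{n\ge1}(-1)^nc_nz^n$ is entire, and $|q(z)|\le\frac14\log\omega(r)$ for $|z|\le r$.

Define the transcendental entire function
\[
f(z)=\int_0^ze^{q(t)}\,dt .
\]
For $|z|=r\ge t_1$ we have $|f'(z)|\ge\omega(r)^{-1/4}$ and $|f(z)|\le r\,\omega(r)^{1/4}$. So
\[
\omega(r)\left|\frac{f'(z)}{f(z)}\right|\ge\frac{\omega(r)^{1/2}}r\ge\frac{e^{r/2}}r ,
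\]
and $\eta_\omega(f)=\infty$.

By construction, $(-1)^nq(x)\ge\sqrt x$ on $[x_n,x_n+1]$. The function $f$ increases on $[0,\infty)$, and the even indices show that $f(x)\to\infty$. Along the odd indices, $x_nf'(x_n)\le x_ne^{-\sqrt{x_n}}\to0$. Thus $\eta(f)=0$, and $f\notin\B$ by \eqref{EL}. This completes the proof of Theorem~\ref{T1}(a).

\subsection{A classical entire function}
The remaining examples use a well-known function; compare \cite[Part III, Problems 158--160]{PS}. Put $\Sigma_b=\{\re z>0,\ |\im z|<b\}$, and let $\chi$ be the indicator function of $\Sigma_\pi$.

\begin{lemma}\label{Efun}
There is an entire function $E$ such that, as $z\to\infty$,
\[
E(z)=\chi(z)\exp(e^z)+O(|z|^{-1}),\qquad E'(z)=\chi(z)e^z\exp(e^z)+O(|z|^{-2}).
\]
\end{lemma}

\begin{proof}
For $3\pi/4\le|\im t|\le5\pi/4$ we have
\begin{equation}\label{decay}
|\exp(e^t)|\le\exp(-e^{\re t}/\sqrt2).
\end{equation}
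For $b\in\{3\pi/4,5\pi/4\}$, orient $\partial\Sigma_b$ with $\Sigma_b$ on its right, and put
\[
J_b(z)=\frac1{2\pi i}\int_{\partial\Sigma_b}\frac{\exp(e^t)}{t-z}\,dt .
\]
Consider the function equal to $J_b(z)$ outside $\overline{\Sigma_b}$ and to $J_b(z)+\exp(e^z)$ in $\Sigma_b$. Deforming the contour shows that it extends to an entire function $E$, which does not depend on $b$.

Every large $z$ has distance at least $1/2$ from one of the two contours. On that contour $|t-z|^{-1}\le(1+2|t|)/|z|$, so $J_b(z)=O(|z|^{-1})$ and $J_b'(z)=O(|z|^{-2})$. By \eqref{decay}, replacing $\Sigma_b$ by $\Sigma_\pi$ affects only the error terms.
\end{proof}

The lemma has three immediate consequences.
\begin{enumerate}
\item[(E1)] For each $\alpha>0$, $E(z)$ and $zE'(z)$ are bounded outside $\{|\arg z|<\alpha\}$.
\item[(E2)] There is $K>0$ such that $|zE'(z)|\ge|E(z)|$ whenever $|E(z)|\ge K$.
\item[(E3)] $E(x)\to\infty$ as $x\to+\infty$.
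\end{enumerate}

\subsection{Weights that violate \eqref{lower}}
Suppose that $\liminf_{r\to\infty}\omega(r)/r=0$. Take pairwise disjoint sectors $S_n=\{z\ne0:|\arg z-\theta_n|<\alpha_n\}$, $n\ge1$. By (E1), choose $0<c_n\le1/K$ such that
\[
c_n\big(|E(\zeta)|+|\zeta E'(\zeta)|\big)\le2^{-n}\qquad\text{if }|\zeta|\le1\text{ or }|\arg\zeta|\ge\alpha_n .
\]
By (E3), choose $x_n\ge1$ with $c_n|E(x_n)|\ge n+1$. Then choose $r_n\ge nx_n$ with
\[
\frac{\omega(r_n)}{r_n}\big(c_nx_n|E'(x_n)|+1\big)\le1 .
\]
Put
\[
z_n=r_ne^{i\theta_n},\qquad f_n(z)=c_nE(x_nz/z_n),\qquad f=\sum_{n\ge1}f_n .
\]
We have $|f_n(z)|+|zf_n'(z)|\le2^{-n}$ if $|z|\le n$ or $z\notin S_n$. So $f$ is entire, $|f|\le1$ outside $\bigcup_nS_n$, and
\begin{equation}\label{close}
|f(z)-f_n(z)|+|zf'(z)-zf_n'(z)|\le1\qquad(z\in S_n).
\end{equation}
It follows that $|f(z_n)|\ge n$ and $\omega(r_n)|f'(z_n)|\le1$. Since $f$ is non-constant and bounded on a boundary ray of $S_1$, it is transcendental. The points $z_n$ show that $\eta_\omega(f)=0$.

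Now suppose that $|f(z)|\ge4$. Then $z\in S_n$ for some $n$, and $|f_n(z)|\ge1\ge c_nK$. By (E2) and \eqref{close},
\[
|zf'(z)|\ge|zf_n'(z)|-1\ge|f_n(z)|-1\ge|f(z)|-2\ge\tfrac12|f(z)| .
\]
So $\eta(f)\ge1/2$, and $f\in\B$ by Sixsmith's theorem, or by Theorem~\ref{T1}(a). This completes the proof of Theorem~\ref{T1}.

\subsection{Sharpness in Theorems~\ref{T2} and~\ref{T3}}
Among meromorphic functions, $1/\cos\sqrt z$ shows the critical rate of decay near the singular value $0$. We build an entire function with similar behaviour by cancelling the poles of a function of this kind.

\begin{proposition}\label{example}
There are a transcendental entire function $f$ and constants $c,\delta>0$ such that $f(-x)\to0$ as $x\to+\infty$, $|f(0)|>\delta$, and
\[
|f'(z)|\ge c\,e^{-\pi\sqrt{|z|}}\qquad\text{whenever }|f(z)|<\delta .
\]
\end{proposition}

\begin{proof}
\emph{The numerator.}
Let $H(z)=1-E(z+i\pi/2)$ and $\Pi=\{\re z\ge0,\ |\im z|\le5\}$. By Lemma~\ref{Efun}, for large $z$ in the half-strip $\Sigma_\pi-i\pi/2\subset\Pi$,
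\[
H(z)=1-\exp(ie^z)+O(|z|^{-1}),\qquad H'(z)=-ie^z\exp(ie^z)+O(|z|^{-2}).
\]
Outside this half-strip, $H(z)=1+O(|z|^{-1})$ and $H'(z)=O(|z|^{-2})$. So if $z$ is large and $|H(z)|\le1/2$, then $z$ lies in the half-strip and $|\exp(ie^z)|\ge1/3$. Hence there is $R_0>0$ such that
\begin{equation}\label{Hder}
|z|>R_0,\quad|H(z)|\le\tfrac12\quad\Longrightarrow\quad|H'(z)|\ge2 .
\end{equation}
In particular, the zeros of $H$ in $|z|>R_0$ are simple.

On the discs $|w-2\pi l|\le1$ we have $H(\log w)=1-e^{iw}+o(1)$ as the integer $l\to+\infty$. By Rouch\'e's theorem, $H(\log w)$ has a zero in each of these discs for large $l$. Taking $2\pi l$ nearest to $e^{k^2}$, we obtain zeros $b_k=k^2+O(e^{-k^2})$ of $H$ for all large integers $k$.

\smallskip
\emph{The denominator.}
Let $Q$ be the monic polynomial whose zeros are those of $H$ in $|z|\le R_0$, with multiplicities, and let $d=\deg Q$. Choose $n\ge d$ so large that $|b_k|>R_0$ and $|b_k-k^2|\le2^{-k}$ for $k>n$. Put
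\[
P(z)=Q(z)\prod_{k>n}\Big(1-\frac z{b_k}\Big),\qquad f=\frac HP .
\]
Then $P$ has order $1/2$. The function $f$ is entire, has only simple zeros, and $f(0)\ne0$.

By the product formula for the sine,
\[
P(z)=\frac{\sin\pi\sqrt z}{\pi\sqrt z}\;L(z)\prod_{k>n}\Big(1+\frac{k^2-b_k}{z-k^2}\Big),
\]
where $L$ is rational and $L(z)\sim Cz^{d-n}$ at $\infty$, with $C\ne0$. On the set $X=\{z:\dist(z,[0,\infty))\ge1\}$ we have $|z-k^2|\ge|z|/(2k^2)$ and $|z-b_k|\ge\frac12|z-k^2|$. So on $X$ the last product is $1+O(|z|^{-1})$ and its logarithmic derivative is $O(|z|^{-2})$. Therefore, as $z\to\infty$ in $X$,
\begin{equation}\label{Pest}
|P(z)|\asymp|z|^{d-n-1/2}\,|\sin\pi\sqrt z|,\qquad
\frac{P'(z)}{P(z)}=\frac{\pi\cot\pi\sqrt z}{2\sqrt z}+O(|z|^{-1}).
\end{equation}
In particular $f(-x)\to0$ as $x\to+\infty$. Since $f\not\equiv0$, it is transcendental.

By \eqref{Pest}, $P$ is bounded on the boundary of the half-strip $\{\re z\ge-1,\ |\im z|\le6\}$. By the Phragm\'en--Lindel\"of principle it is bounded inside. Cauchy's estimate then gives $K_1\ge1$ with $|P|,|P'|\le K_1$ on $\Pi$.

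\smallskip
\emph{The estimate.}
Let $|z|$ be large and $|f(z)|<1/(2K_1)$.

If $z\in\Pi$, then $|H(z)|=|f(z)P(z)|\le1/2$. By \eqref{Hder},
\[
K_1|f'(z)|\ge|H'(z)|-|f(z)P'(z)|\ge1 .
\]

If $z\notin\Pi$, then $z\in X$ and $|H(z)|\ge1/2$, so $|P(z)|\ge1$. By \eqref{Pest} and $n\ge d$, the quantity $|\sin\pi\sqrt z|$ is large, so $|\cot\pi\sqrt z|$ is close to $1$. Since $H'(z)/H(z)=O(|z|^{-2})$, we get $|f'(z)/f(z)|\ge|z|^{-1/2}$. Also, by \eqref{Pest},
\[
|f(z)|\ge\frac1{2|P(z)|}\ge c\,|z|^{1/2}e^{-\pi\sqrt{|z|}}
\]
for some $c>0$. Hence $|f'(z)|\ge c\,e^{-\pi\sqrt{|z|}}$.

On the remaining compact disc, $|f|+|f'|$ has a positive minimum, because the zeros of $f$ are simple. Choose $\delta>0$ smaller than half this minimum, than $|f(0)|$, and than $1/(2K_1)$. On this disc, $|f|<\delta$ implies $|f'|>\delta$. Decreasing $c$ if necessary completes the proof.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{T2}]
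Suppose that \eqref{half} fails. As $\omega$ is continuous and positive, there are $\varepsilon,c'>0$ with $\omega(r)\ge c'e^{\pi\varepsilon\sqrt r}$ for all $r\ge0$. With $f$ as in Proposition~\ref{example}, put $\tilde f(z)=f(\varepsilon^2z)$. Then $0\in S(\tilde f)$, and $\omega(|z|)|\tilde f'(z)|\ge cc'\varepsilon^2$ whenever $|\tilde f(z)|<\delta$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{T3}]
With $f$ as in Proposition~\ref{example}, let $V$ be the component of $\{|f|<\delta\}$ containing a tail of the negative real axis. It is simply connected by the maximum principle, and $0\notin\overline V$. So its preimage under $z\mapsto z^p$ consists of $p$ disjoint domains $V_1,\dots,V_p$, and these are tracts of $\tilde f(z)=f(z^p)$.

On these tracts $|\tilde f|<\delta$ and $|z|$ is bounded away from $0$. Hence $\tilde f^\#(z)\ge c''\exp(-\pi|z|^{p/2})$ there, for some $c''>0$. The tracts are therefore tame, and $m(r,V_j)=O(r^{p/2})$.
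\end{proof}

\end{document}
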